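# Torus orbits of symplectic leaves on flag varieties: the Belavin–Drinfeld case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodearl and Yakimov determined the torus orbits of symplectic leaves of the standard Poisson structure on a flag variety $G/P$. The same problem is treated here for all Belavin–Drinfeld structures. Each of them gives a stratification of $G/P$ with an explicit index set and closure order, and the torus orbits of leaves in each stratum are classified. Their closures are computed for $G/B$, and for $G/P$ whenever their number is finite. The number of continuous parameters on which they depend is found exactly. For simple $G$, finiteness forces the Belavin–Drinfeld triple to be trivial, except on projective spaces, quadrics and spinor varieties. On Grassmannians, the classification involves the Schur roots of complete bipartite quivers.

## Introduction

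**0.1.** Let $G$ be a connected complex semisimple group. Since the center acts trivially on flag varieties, we take $G$ of adjoint type. Choose opposite Borel subgroups $B^\pm=HU^\pm$, with roots $\Delta$, positive roots $\Delta^+$, simple roots $\Gamma$ and Weyl group $W$. A subset $J\subseteq\Gamma$ gives parabolic subgroups $P_J^\pm=L_JU_J^\pm$. The Levi factor $L_J$ has roots $\Delta_J$, Weyl group $W_J$ and connected center $Z_J$. We often omit the superscript $+$.

Lie algebras are denoted by gothic letters, with $\mathfrak n_J^\pm=\operatorname{Lie}U_J^\pm$ and $\mathfrak l_J'=[\mathfrak l_J,\mathfrak l_J]$. A fixed nondegenerate invariant symmetric form on $\mathfrak g$ identifies $\mathfrak h$ with $\mathfrak h^*$. On $\mathfrak g\oplus\mathfrak g$ we use the difference of the forms on the two summands.

**0.2.** A *Belavin–Drinfeld triple* is an isometric bijection $\tau:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$ that preserves no nonempty subset of $\Gamma_1$. Thus $\Gamma$ is a disjoint union of strings $\alpha,\tau\alpha,\dots,\tau^j\alpha$. We abbreviate the subscript $\Gamma_i$ to $i$. Extend $\tau$ to isomorphisms $W_1\to W_2$, $\mathfrak l_1'\to\mathfrak l_2'$ and $L_1/Z_1\to L_2/Z_2$, and set
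$$
Q=\{(p_1,p_2)\in P_1^+\times P_2^-\mid \tau(\bar p_1)=\bar p_2\},
$$
where $\bar p_i$ is the image of $p_i$ in $L_i/Z_i$. Then
$$
\mathfrak q^\perp=\{(x+n_1,\tau x+n_2)\mid x\in\mathfrak l_1',\ n_1\in\mathfrak n_1^+,\ n_2\in\mathfrak n_2^-\}.
$$

Fix a Lagrangian subalgebra $\mathfrak f$ with $\mathfrak q^\perp\subseteq\mathfrak f\subseteq\mathfrak q$ and $\mathfrak f\oplus\mathfrak g_{\rm diag}=\mathfrak g\oplus\mathfrak g$. Write $\mathfrak f=\{(r_+\xi,r_-\xi)\mid\xi\in\mathfrak g\}$ with $r_+-r_-=\mathrm{id}$. The skew operator $(r_++r_-)/2$ is an element of $\wedge^2\mathfrak g$, and the infinitesimal action turns it into a Poisson structure $\pi$ on $G/P_J$.

Such $\mathfrak f$ exist for every $\tau$. For simple $\mathfrak g$ they give, up to scalars and automorphisms, all Lie bialgebra structures that are not triangular [1, 5]. The standard structure has $\Gamma_1=\emptyset$.

The torus
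$$
H_\tau=\{h\in H\mid\alpha(h)=(\tau\alpha)(h)\text{ for all }\alpha\in\Gamma_1\}
$$
acts trivially on $\mathfrak q/\mathfrak q^\perp$, so it preserves $\mathfrak f$ and $\pi$. An *$H_\tau$-leaf* is the union of the $H_\tau$-translates of a symplectic leaf.

**0.3.** Let $W^J$ and ${}^JW$ be the sets of shortest representatives for $W/W_J$ and $W_J\backslash W$. The longest elements of $W$ and $W_J$ are $w_\circ$ and $w_\circ^J$, and $\dot w$ is a representative of $w$ in $G$. For $w,v\in W$ put
$$
E(w,v)=\{\mu\in\mathbb C\Gamma_1\mid w^{-1}\mu=v^{-1}\tau\mu\}.
$$
The strata will be indexed by
$$
\Omega^J_\tau=\{(w,v)\in W^J\times{}^{\Gamma_2}W\mid\tau(a)v\le aw\text{ for some }a\in W_1\}.
$$

For $(w,v)\in W^J\times{}^{\Gamma_2}W$, let $K=K(w,v)$ be the largest subset of $J$ with $wK\subseteq\Gamma_1$ and $\tau wK=vK$. The group
$$
M=\{(l,l')\in L_K\times L_K\mid(\dot wl\dot w^{-1},\dot vl'\dot v^{-1})\in Q\}
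$$
acts on $L_K$ by the twisted conjugation $c\mapsto lcl'^{-1}$.

Let $S=S_J=\{(lu_1,lu_2)\mid l\in L_J,\ u_i\in U_J\}$. Its Lie algebra $\mathfrak s$ is Lagrangian, and $S$ acts transitively on $U_J$ by $(s_1,s_2)\cdot u=s_1us_2^{-1}$. For a right $S$-stable set $Z\subseteq G\times G$ put $\Sigma_J(Z)=\{gP_J\mid(g,g)\in Z\}$. For $c\in L_K$ define
$$
X^J_{w,v}=\Sigma_J\big(Q(\dot wL_K,\dot v)S\big),\qquad
\mathcal S^J_{w,v}(c)=\Sigma_J\big(Q(\dot wc,\dot v)S\big),
$$
$$
\mathfrak a_c=\mathfrak s\cap\operatorname{Ad}_{(\dot wc,\dot v)}^{-1}\mathfrak q^\perp .
$$

**0.4.** The main results are Theorems 2.4, 3.2, 4.2, 5.2 and 5.3. Together they give the following.

**Theorem.** *Let $\tau$, $\mathfrak f$ and $J$ be arbitrary.*

(i) *The sets $X^J_{w,v}$, $(w,v)\in\Omega_\tau^J$, partition $G/P_J$. Each is a nonempty, smooth, irreducible, locally closed union of $H_\tau$-leaves, of dimension $\ell(w)-\ell(v)$. Its closure is the union of the $X^J_{w',v'}$ for which there are $a\in W_1$ and $z\in W_J$ with*
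$$
aw'z\le w,\qquad w_\circ^{\Gamma_2}\tau(a)v'z\ge w_\circ^{\Gamma_2}v. \tag{0.1}
$$

(ii) *The map $c\mapsto\mathcal S^J_{w,v}(c)$ identifies the $H_\tau$-leaves in $X^J_{w,v}$ with the $M$-orbits of those $c\in L_K$ for which some point of $U_J$ has zero stabilizer in $\mathfrak a_c$. If $K=\emptyset$, every $c$ has this property, and the orbits form a torus of dimension $\dim E(w,v)$.*

(iii) *On $G/B$, where $K$ is always empty, the closure of each $H_\tau$-leaf is given by the explicit subword rule of Theorem 4.2.*

(iv) *The number of parameters on which the $H_\tau$-leaves of $G/P_J$ depend (§5.1) is*
$$
\max\{\dim E(w,v)\mid w\in W^J,\ v\le w\}.
$$
*There are finitely many $H_\tau$-leaves exactly when this number is zero. In that case they are the strata in* (i).

(v) *Let $G$ be simple and $J\ne\Gamma$. Finiteness holds if and only if $\Gamma_1=\emptyset$, unless $\Gamma\setminus J$ is a single root from the following list, in Bourbaki's numbering:*
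$$
A_n:\ \alpha_1,\alpha_n;\qquad B_n,\ C_n:\ \alpha_1;\qquad D_n:\ \alpha_1,\alpha_{n-1},\alpha_n .
$$
*In each listed case with $n\ge4$, finiteness also holds for some triple with $\Gamma_1\neq\emptyset$.*

For $\Gamma_1=\emptyset$ we recover the classification and closure order of Goodearl and Yakimov [8, Theorem 0.4 (i), (ii)], with pairs normalized by $w\in W^J$. For general $\tau$ the stabilizer condition in (ii) cannot be omitted. In Section 6 it becomes the condition that a dimension vector be a Schur root.

**0.5.** The closest earlier work is that of Lu and Yakimov. They classified the $(Q,S)$-double cosets [14], grouped them into pieces and found the closures of the pieces [15]. The order (0.1) is theirs. They also showed that the related orbit intersections in the variety of Lagrangian subalgebras are connected regular Poisson submanifolds, and computed their ranks [16]. Lu and Mouquin [13] gave a general theory of torus leaves. Section 1 adapts these ideas, together with an argument of Richardson [18].

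Many double cosets have empty intersection with the diagonal. The new points here are the determination of those that meet it, and parts (iii)–(v). Analogous nonemptiness problems were studied in [4, 9]. For the standard structure, finer results on leaves are in [3, 10]. Belavin–Drinfeld bivectors are studied as Poisson deformations in [12].

The proofs use a one-parameter degeneration of $Q$, in the spirit of Brion [2], and the projectivity of flag varieties. Section 4 uses Bott–Samelson varieties and subexpressions like those of Deodhar [6]. Counting orbits by a conormal variety, as in Section 5, goes back to Pyasetskii [17].

**0.6.** One question remains open. When $J\ne\emptyset$ and there are infinitely many $H_\tau$-leaves, their individual closures are reduced to closures of double cosets (Lemma 1.2), but we give no combinatorial rule for them. Part (iii) of [8, Theorem 0.4], on Levi orbits, is not considered.

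## 1. Torus orbits of leaves and double cosets

**1.1. Lemma.** $Q\cap G_{\rm diag}=(H_\tau)_{\rm diag}$.

*Proof.* Under $H\cong(\mathbb C^\times)^\Gamma$, the group $H_\tau$ consists of the tuples constant on strings. So it is connected, of dimension $|\Gamma|-|\Gamma_1|$. We have $\mathfrak q+\mathfrak g_{\rm diag}=\mathfrak g\oplus\mathfrak g$ and $\dim Q=\dim G+|\Gamma|-|\Gamma_1|$. Hence $H_\tau$ is the identity component of $Q\cap G_{\rm diag}$.

The torus $H_\tau$ contains the image of the regular cocharacter $\rho^\vee$, so its centralizer is $H$. If $(g,g)\in Q$, then $g$ therefore normalizes $H$, and it represents some $a\in W_1\cap W_2$ with $\tau(a)=a$. The support of $a$ is $\tau$-stable, so $a=1$. Thus $g\in H$, and then $g\in H_\tau$. ∎

**1.2.** Let $G\times G$ act on $G$ by $(g_1,g_2)\cdot g=g_1gg_2^{-1}$. The stabilizer of $g$ has the Lagrangian Lie algebra $\mathfrak g_g=\{(\operatorname{Ad}_gx,x)\}$. The orbit $\mathcal O=Q\cdot1$ is open, and
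$$
QG_{\rm diag}=\{(g_1,g_2)\mid g_1g_2^{-1}\in\mathcal O\}.
$$
Consequently
$$
\Sigma_J\big(Q(g_1,g_2)S\big)\ne\emptyset\iff g_1U_Jg_2^{-1}\cap\mathcal O\neq\emptyset. \tag{1.1}
$$

**Lemma.** *Let $Z\subseteq G\times G$ be an irreducible locally closed union of $(Q,S)$-double cosets. Then $\overline{\Sigma_J(Z)}=\Sigma_J(\overline Z)$. If $\Sigma_J(Z)$ is nonempty, it is irreducible and has the same codimension as $Z$, and it is smooth if $Z$ is.*

*Proof.* By Lemma 1.1, the map $Q\times G\to QG_{\rm diag}$, $(q,g)\mapsto q(g,g)$, is a principal $H_\tau$-bundle. This map and the projection $Q\times G\to G/P_J$ are both smooth and surjective, with irreducible fibers. The preimage of $Z$ under the first equals the preimage of $\Sigma_J(Z)$ under the second. All assertions follow. ∎

**1.3. Proposition.** *The $H_\tau$-leaves of $G/P_J$ are the nonempty sets $\Sigma_J(QdS)$, $d\in G\times G$. They are smooth, irreducible and locally closed.*

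*Proof.* Let $x=gP_J$ have stabilizer $\mathfrak p_x$, with nilradical $\mathfrak n_x=T_x^*(G/P_J)$. The image of $\pi_x^\sharp$ is $r_-(\mathfrak n_x)$ modulo $\mathfrak p_x$. Put
$$
\mathfrak s_x=\operatorname{Ad}_{(g,g)}\mathfrak s=\{(p+\xi,p)\mid p\in\mathfrak p_x,\ \xi\in\mathfrak n_x\}.
$$
The diagonal is transversal to every double coset. Hence the tangent space at $x$ to $\Sigma_J(Q(g,g)S)$ is
$$
\{\eta\in\mathfrak g\mid(\eta,\eta)\in\mathfrak q+\mathfrak s_x\}/\mathfrak p_x .
$$
Since $\mathfrak q=\mathfrak f+(\mathfrak h_\tau)_{\rm diag}$, this equals $(r_-(\mathfrak n_x)+\mathfrak h_\tau+\mathfrak p_x)/\mathfrak p_x$.

So each $\Sigma_J(QdS)$ is stable under Hamiltonian flows and under $H_\tau$, and each $H_\tau$-leaf in it is open in it. It is connected by Lemma 1.2. ∎

## 2. The stratification

**2.1.** For $(w,v)\in W^J\times{}^{\Gamma_2}W$ write $Z_{w,v}=Q(\dot wL_K,\dot v)S$.

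**Theorem** (Lu–Yakimov [14], [15, Theorems 2.2 and 3.1, Lemma 3.3]).

(a) *The $Z_{w,v}$ partition $G\times G$. They are smooth, irreducible and locally closed, of codimension $\dim G/P_J-\ell(w)+\ell(v)$.*

(b) *The map $c\mapsto Q(\dot wc,\dot v)S$ identifies the $M$-orbits on $L_K$ with the double cosets in $Z_{w,v}$.*

(c) *One has $Z_{w,v}=Q(\dot w(B\cap L_K),\dot v)S$, and $Q(\dot wH,\dot v)S$ is dense in it.*

(d) *The closure of $Z_{w,v}$ is the union of the $Z_{w',v'}$ satisfying* (0.1) *for some $a\in W_1$, $z\in W_J$.*

To match the conventions of [15], put $y=w_\circ^{\Gamma_2}w_\circ$ and take
$$
R_{\mathcal A}=(1,\dot y)^{-1}Q(1,\dot y),\qquad R_{\mathcal C}=S,\qquad (v_1,v_2)=(w,y^{-1}v),\qquad m_2=c^{-1}.
$$
Then translate on the left by $(1,\dot y)$. With $N_I=|\Delta_I^+|$ and $N=N_\Gamma$, the dimension of $Z_{w,v}/S$ given there is
$$
(N_1-N_K)+\dim L_K+(N-N_K)-(N-N_J-\ell(w))+(N-N_2-\ell(v)).
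$$
This equals $\dim P_J+\ell(w)-\ell(v)$.

**2.2. Lemma.** *If $c\in L_K$ and $u\in U_K$, then $(\dot wcu,\dot v)\in Q(\dot wc,\dot v)S$. In particular, $Z_{w,v}=Q(\dot wB,\dot v)S$.*

*Proof.* The unipotent group $(U_K\times U_K)\cap\operatorname{Ad}_{(\dot w,\dot v)}^{-1}Q$ acts on the affine variety $cU_K/U_J$ by $(u,u')\cdot pU_J=upu'^{-1}U_J$. The double coset of $(\dot wp,\dot v)$ is constant on its orbits. These orbits are closed, so it suffices to prove that the orbit of $cU_J$ is open.

Let $\sigma=v^{-1}\tau w$. This is a partially defined injection on roots, and it permutes $\Delta_K$. Identify $V=\mathfrak n_K\cap\mathfrak l_J$ with $\mathfrak n_K/\mathfrak n_J$, and define $\varphi:V\to V$ by
$$
\varphi(x)=\operatorname{Ad}_{\dot v}^{-1}\tau(\operatorname{pr}\operatorname{Ad}_{\dot w}x)\bmod\mathfrak n_J,
$$
where $\operatorname{pr}:\mathfrak n\to\mathfrak n\cap\mathfrak l_1$ is the projection along $\mathfrak n_1$. This is well defined because $w\in W^J$ and $v\in{}^{\Gamma_2}W$. The tangent space to the orbit contains the image of $\operatorname{Ad}_c^{-1}-\varphi$.

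We claim that $\varphi$ is nilpotent. Otherwise $\sigma$ has a periodic orbit in $\Delta_J^+\setminus\Delta_K$. For $\beta$ in that orbit,
$$
\operatorname{ht}\beta\le\operatorname{ht}w\beta=\operatorname{ht}\tau w\beta\le\operatorname{ht}\sigma\beta,
$$
and periodicity forces equality. So for each $\gamma\in\operatorname{supp}\beta$ we have $w\gamma\in\Gamma_1$ and $\sigma\gamma\in\operatorname{supp}\sigma\beta$. The union of these supports is then a $\sigma$-stable subset of $J$, hence lies in $K$. This is a contradiction.

The spaces $\ker\varphi^j$ are spanned by root vectors. Also $\varphi$ intertwines the action of $\mathfrak l_K'$ with its twist by the automorphism $\operatorname{Ad}_{\dot v}^{-1}\tau\operatorname{Ad}_{\dot w}$. So these spaces are $L_K$-stable. It follows that $\operatorname{Ad}_c\varphi$ is nilpotent, and $\operatorname{Ad}_c^{-1}-\varphi$ is invertible. The last assertion now follows from Theorem 2.1(c). ∎

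**2.3.** Since $\Gamma$ is a union of strings, there is a cocharacter $\lambda$ of $H$ with $\langle\lambda,\tau\alpha\rangle=\langle\lambda,\alpha\rangle+1$ for all $\alpha\in\Gamma_1$. Put
$$
\mathfrak q_t=\operatorname{Ad}_{(\lambda(t),\lambda(t))}\mathfrak q,\qquad T=Q\cap(H\times H).
$$
The algebra $\mathfrak q_t$ is spanned by $\mathfrak t$, by $\mathfrak n_1^+\oplus\mathfrak n_2^-$, and by the vectors $(x,t^{\operatorname{ht}\beta}\tau x)$, where $x$ is a root vector for $\beta\in\Delta_1$. So the family extends to $t=0$, with
$$
\mathfrak q_0=\mathfrak t+(\mathfrak n^+\oplus\mathfrak n^-).
$$

**Lemma.** *If $Y\subseteq G$ is stable under conjugation by $H$ and meets $B^+B^-$, then $Y$ meets $\mathcal O$.*

*Proof.* The map $T\to H$, $(h,h')\mapsto hh'^{-1}$, has kernel $H_\tau$, so it is onto by a dimension count. Hence $T(U^+\times U^-)$ is transitive on $B^+B^-$.

For $g\in Y\cap B^+B^-$ we get $\mathfrak q_0+\mathfrak g_g=\mathfrak g\oplus\mathfrak g$. The same then holds with $\mathfrak q_t$ for some $t\neq0$. Thus $\lambda(t)^{-1}g\lambda(t)\in Y$ has an open $Q$-orbit, which must be $\mathcal O$. ∎

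**2.4. Theorem.** *For $(w,v)\in W^J\times{}^{\Gamma_2}W$, the set $X^J_{w,v}$ is nonempty if and only if $(w,v)\in\Omega^J_\tau$. Part* (i) *of Theorem 0.4 holds.*

*Proof.* By (1.1) and Lemma 2.2, $X^J_{w,v}$ is nonempty exactly when $wBv^{-1}$ meets $\mathcal O$.

Suppose that $\tau(a)v\le aw$. Then $B^+awB$ meets $B^-\tau(a)vB$ by [6, Corollary 1.2], so $awBv^{-1}\tau(a)^{-1}$ meets $B^+B^-$. By Lemma 2.3 it meets $\mathcal O$. It is a $Q$-translate of $wBv^{-1}$, so the latter also meets $\mathcal O$.

Conversely, suppose that $wBv^{-1}$ meets $\mathcal O$. Put
$$
B'=yBy^{-1}=(B\cap L_2)U_2^-,\qquad B_Q=Q\cap(B\times B').
$$
Then $B_Q\backslash Q$ is the flag variety of $L_1$. The projective variety
$$
\big\{(B_Qq,x)\in B_Q\backslash Q\times G/B\ \big|\ q(x,x)\in\overline{BwB/B}\times\overline{B'vB/B}\big\}
$$
is nonempty. The torus $H_\tau$ acts on it by $(B_Qq,x)\mapsto(B_Qq(h,h)^{-1},hx)$, and has a fixed point. Since $\rho^\vee$ is regular, a fixed point is given by elements $a\in W_1$ and $u\in W$ such that
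$$
au\le w,\qquad \tau(a)uB\subseteq\overline{B'vB}.
$$

As $v\in{}^{\Gamma_2}W$, we have $B'vB=U_2^-vB$. Since $L_2$ normalizes $U_2^-$, the second condition gives $u\ge\tau(a^{-1})v$.

If $u_1\le u_2$ and $s$ is a simple reflection, then $su_1\le\max(u_2,su_2)$. Apply this to $au\le w$ along a reduced word for $a^{-1}$. We obtain $u\le bw$ for some $b\le a^{-1}$. Therefore
$$
\tau(b)v\le\tau(a^{-1})v\le u\le bw,
$$
where the first inequality again uses $v\in{}^{\Gamma_2}W$. So $(w,v)\in\Omega_\tau^J$.

The other assertions follow from Theorem 2.1, Lemma 1.2 and Proposition 1.3. ∎

## 3. The torus orbits of leaves in a stratum

**3.1. Lemma.** *Let $I\subseteq\Gamma$, $g_1,g_2\in G$ and $z\in Z_I$. Then $g_1zU_Ig_2^{-1}$ meets $\mathcal O$ if and only if $g_1U_Ig_2^{-1}$ does.*

*Proof.* The set $\mathcal Z$ of those $z\in Z_I$ for which $g_1zU_Ig_2^{-1}$ meets $\mathcal O$ is open. Let $C=\overline{Q(g_1,g_2)S_I}$. Since $(z,1)$ normalizes $S_I$, the closure of $Q(g_1z,g_2)S_I$ is $C\cdot(z,1)$. By (1.1) and Lemma 1.2, $\mathcal Z$ is the projection of the closed set
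$$
\{(z,gP_I)\in Z_I\times G/P_I\mid(gz^{-1},g)\in C\}.
$$
As $G/P_I$ is projective, $\mathcal Z$ is closed. Since $Z_I$ is connected, $\mathcal Z$ is empty or equal to $Z_I$. ∎

**3.2.** Fix $(w,v)\in\Omega_\tau^J$, and let $\mathcal A=\{c\in L_K\mid\mathcal S^J_{w,v}(c)\ne\emptyset\}$. This set is $M$-stable, and it is open by (1.1). By Proposition 1.3 and Theorem 2.1(b), its $M$-orbits correspond bijectively to the $H_\tau$-leaves in $X^J_{w,v}$.

**Theorem.** (a) *An element $c$ lies in $\mathcal A$ if and only if some point of $U_J$ has zero stabilizer in $\mathfrak a_c$.*

(b) *For $I\subseteq K$, $c\in L_K$ and $z\in Z_I$, the set $\mathcal A$ meets $cz(U_I\cap L_K)$ if and only if it meets $c(U_I\cap L_K)$.*

(c) *The set $\mathcal A$ meets $h(U\cap L_K)$ for every $h\in H$.*

(d) *If $K=\emptyset$, then $\mathcal A=H$, and its $M$-orbits form a torus with character group $E(w,v)\cap\mathbb Z\Gamma_1$.*

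*Proof.* (a) Put $d=(\dot wc,\dot v)$. By (1.1), $c\in\mathcal A$ exactly when the map
$$
Q\times U_J\to G,\qquad (q,u)\mapsto qd\cdot u,
$$
is dominant. By generic smoothness and $Q$-equivariance, this means that it is submersive at some point $(1,u)$. Since $U_J$ is an $S$-orbit, the condition reads
$$
\operatorname{Ad}_d^{-1}\mathfrak q+\mathfrak s+\mathfrak g_u=\mathfrak g\oplus\mathfrak g .
$$
Taking orthogonal complements turns it into $\mathfrak a_c\cap\mathfrak g_u=0$.

(b) We have $U_I=(U_I\cap L_K)U_K$. By Lemma 2.2 and (1.1), $\mathcal A$ meets $c(U_I\cap L_K)$ exactly when $\dot wcU_I\dot v^{-1}$ meets $\mathcal O$. Now apply Lemma 3.1.

(c) By Theorems 2.4 and 2.1(c), $\mathcal A$ meets $B\cap L_K$. Apply (b) with $I=\emptyset$.

(d) Part (c) gives $\mathcal A=H$. The orbits are the cosets of $\{hh'^{-1}\mid(h,h')\in M\}$. A character $\nu$ is trivial on this group exactly when $(w\nu,-v\nu)$ is trivial on $T$. This means that $(w\nu,v\nu)=(\mu,\tau\mu)$ for some $\mu\in\mathbb Z\Gamma_1$. ∎

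## 4. Zariski closures in the full flag variety

**4.1.** In this section $J=\emptyset$. Write $\mathbf B$, $\mathbf U$, $\mathbf H$ for $B\times B$, $U\times U$, $H\times H$, so that $S=H_{\rm diag}\mathbf U$.

Let $\gamma$ be a simple root of $G\times G$. We call it an *ascent* of $(w',v')\in W\times W$ in the following cases.

- It belongs to the first factor, and either $w'\gamma\in\Delta^+\setminus\Delta_1$, or $w'\gamma\in\Delta_1$ and $v'^{-1}\tau w'\gamma>0$.
- It belongs to the second factor, and either $-v'\gamma\in\Delta^+\setminus\Delta_2$, or $v'\gamma\in\Delta_2$ and $w'^{-1}\tau^{-1}v'\gamma>0$.

Fix $(w,v)\in\Omega_\tau^\emptyset$ and $c\in H$, and recall that $y=w_\circ^{\Gamma_2}w_\circ$. Choose a reduced word $s_1\cdots s_l$ for $(w,y^{-1}v)$ in $W\times W$, with simple roots $\gamma_1,\dots,\gamma_l$. Put $\beta_j=s_l\cdots s_{j+1}\gamma_j$. Under a root homomorphism $SL_2\to G\times G$ for $\gamma_j$, let $u_j^\pm(z)$ be the images of the elementary unipotent matrices, and let $\dot s_j$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Write
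$$
n=(\dot wc,\dot v)=(1,\dot y)\,\dot s_1\cdots\dot s_l\,t,\qquad t\in\mathbf H .
$$
Let $A$ be the torus $H_{\rm diag}\cdot n^{-1}Tn$. Its Lie algebra is $\{(x,x')\mid x-x'\perp w^{-1}E(w,v)\}$.

For $I\subseteq\{1,\dots,l\}$ set
$$
n_I=(1,\dot y)\prod_{j\in I}\dot s_j,\qquad T_I=\prod_{j\notin I}\beta_j^\vee(\mathbb C^\times),
$$
where the first product is taken in increasing order. Call $I$ *balanced* if there are integers $m_j\ge0$, for $j\notin I$, such that:

- $\sum_{j\notin I} m_j\beta_j^\vee\in\operatorname{Lie}A$;
- $m_j>0$ whenever $\gamma_j$ is an ascent of the Weyl group element represented by $n_{I\cap[1,j-1]}$.

**4.2. Theorem.** *The closure of $\mathcal S^\emptyset_{w,v}(c)$ in $G/B$ is the union of the sets $\Sigma_\emptyset(Qn'S)$, where $n'\in n_I\,tAT_I$ and $I$ is balanced.*

Each $n'$ normalizes $\mathbf H$. Left multiplication by a representative in $Q$ of some $(a,\tau a)$, and right multiplication by $H_{\rm diag}$, bring it to the form $(\dot w'c',\dot v')$ with $v'\in{}^{\Gamma_2}W$. The corresponding set is the $H_\tau$-leaf $\mathcal S^\emptyset_{w',v'}(c')$ if $(w',v')\in\Omega_\tau^\emptyset$, and is empty otherwise.

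*Proof.* By Lemma 1.2, we must compute $\overline{QnS}$.

*Step 1.* Put $C=\mathbf U\dot s_1\cdots\dot s_l\,tA\,\mathbf U$. Then
$$
(1,\dot y)C=(U\times yUy^{-1})\,nA\mathbf U,
$$
and this set is stable on the left under the group $B_Q$ of §2.4. We have
$$
U\times yUy^{-1}\subseteq Q\,(1\times(U\cap L_2)),\qquad v^{-1}(U\cap L_2)v\subseteq U .
$$
Hence $Q(1,\dot y)C=QnS$. Since $Q/B_Q$ is complete, $\overline{QnS}=Q(1,\dot y)\overline C$.

*Step 2.* We claim that
$$
\overline C=\bigcup_D\Big(\prod_{j\notin D}\mathbf U\dot s_j\mathbf U\Big)\,tA\prod_{j\in D}\beta_j^\vee(\mathbb C^\times)\,\mathbf U, \tag{4.1}
$$
where $D$ runs over the subsets of $\{1,\dots,l\}$ such that $\sum_{j\in D}m_j\beta_j^\vee\in\operatorname{Lie}A$ for some positive integers $m_j$.

Let $\mathbf P_j\supset\mathbf B$ be the minimal parabolic subgroup for $\gamma_j$. The product map $\mathbf P_1\times^{\mathbf B}\cdots\times^{\mathbf B}\mathbf P_l\to G\times G$ is proper, and it is an isomorphism over $\mathbf Bs_1\cdots s_l\mathbf B$. So $\overline C$ is the image of the closure of the preimage $\widetilde C$ of $C$.

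For any subset $D$, consider the chart $[g_1,\dots,g_lhu]$, where $h\in\mathbf H$, $u\in\mathbf U$, and
$$
g_j=u_j^-(z_j)\quad(j\in D),\qquad g_j=u_j^+(z_j)\dot s_j\quad(j\notin D).
$$
Every point lies in the locus $\{z_j=0\text{ for all }j\in D\}$ of one such chart. For $z\neq0$ we have $u_j^-(z)\in\mathbf U\dot s_j\gamma_j^\vee(z)\mathbf U$. As the word is reduced, $\widetilde C$ is given in the chart by
$$
z_j\ne0\quad(j\in D),\qquad h\prod_{j\in D}\beta_j^\vee(z_j)\in tA. \tag{4.2}
$$

Its closure is contained in the closed set where $h\in tA\prod_{j\in D}\beta_j^\vee(\mathbb C^\times)$. Suppose that positive $m_j$ exist. Replace $z_j$ by $\epsilon^{m_j}z_j$ for $j\in D$, and let $\epsilon\to0$. This shows that the closure contains every point of the locus with such an $h$.

If no positive $m_j$ exist, duality for rational cones gives a character trivial on $A$, nonnegative on all $\beta_j^\vee$ with $j\in D$, and positive on one of them. Applying it to (4.2) shows that the closure misses the locus. Since $\mathbf U\dot s_j\mathbf U=u_j^+(\mathbb C)\dot s_j\mathbf U$, we obtain (4.1).

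*Step 3.* Let $n'$ normalize $\mathbf H$. Let $U''$ be the copy of $U$ in the factor of $G\times G$ not containing $\gamma_j$. It commutes with $\dot s_j$. By the definition of $Q$, we have $n'u_j^+(z)\in Qn'U''$ if $\gamma_j$ is an ascent of $n'$, and $n'u_j^-(z)\in Qn'U''$ otherwise. For $z\ne0$,
$$
u_j^+(z)\dot s_j=u_j^-(z^{-1})\gamma_j^\vee(z)u_j^+(-z^{-1}).
$$
Therefore
$$
Qn'\mathbf U\dot s_j\mathbf U=
\begin{cases}
Qn'\dot s_j\mathbf U&\text{for an ascent},\\
Qn'\dot s_j\mathbf U\ \cup\ Qn'\gamma_j^\vee(\mathbb C^\times)\mathbf U&\text{otherwise.}
\end{cases}
$$

Multiply (4.1) on the left by $Q(1,\dot y)$, and apply this rule from left to right. Each term is described by the set $I$ of retained letters. The other letters either lie in $D$ or were dropped at non-ascents. So the sets $I$ that occur are exactly the balanced ones, with $D=\{j\mid m_j>0\}$.

A dropped letter $j$ contributes $\gamma_j^\vee(\mathbb C^\times)$. After it is moved to the right past the retained letters, its coroot is congruent to $\beta_j^\vee$ modulo the $\beta_i^\vee$ with $i>j$, $i\notin I$. Hence these tori, together with those indexed by $D$, generate $T_I$. ∎

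## 5. The number of parameters

**5.1.** By Lemma 1.2, the $H_\tau$-leaf through $x\in G/P_J$ has codimension $\dim(\mathfrak q^\perp\cap\mathfrak s_x)$. So the union $Y_j$ of the $H_\tau$-leaves of codimension $j$ is locally closed. The *number of parameters* is
$$
\operatorname{mod}(\tau,J)=\max\{j-\operatorname{codim}Y_j\mid Y_j\neq\emptyset\}.
$$
It is zero if there are finitely many $H_\tau$-leaves. Conversely, if it is zero, each $H_\tau$-leaf is dense in a component of some $Y_j$, so there are finitely many.

**5.2. Theorem.** *One has*
$$
\operatorname{mod}(\tau,J)=\max\{\dim E(w,v)\mid w\in W^J,\ v\le w\}.
$$
*If this number is zero, each $X^J_{w,v}$ with $(w,v)\in\Omega^J_\tau$ is a single $H_\tau$-leaf.*

*Proof.* Denote the right-hand side by $e$.

*Upper bound.* For $t\in\mathbb C$ let
$$
\Lambda_t=\{(x,\xi)\mid x\in G/P_J,\ \xi\in\mathfrak q_t^\perp\cap\mathfrak s_x\}.
$$
Then $\dim\Lambda_1=\dim G/P_J+\operatorname{mod}(\tau,J)$, and $\Lambda_t\cong\Lambda_1$ for $t\ne0$. The projectivizations in $\xi$ form a proper family over $\mathbb C$. By semicontinuity, $\dim\Lambda_1\le\dim\Lambda_0$.

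By the case $\Gamma_1=\emptyset$ of Theorem 2.4, the sets
$$
\Sigma_J\big((B^+\times B^-)(\dot w,\dot v)S\big),\qquad w\in W^J,\ v\le w,
$$
partition $G/P_J$. The one containing $x$ has codimension $\dim((\mathfrak n^+\oplus\mathfrak n^-)\cap\mathfrak s_x)$. We have
$$
\mathfrak q_0^\perp=\{(\mu,\tau\mu)\mid\mu\in\mathbb C\Gamma_1\}+(\mathfrak n^+\oplus\mathfrak n^-).
$$
Both $\mathfrak q_0^\perp$ and $\mathfrak n^+\oplus\mathfrak n^-$ are normalized by $B^+\times B^-$. To find the dimensions of their intersections with $\mathfrak s_x$, we may therefore replace $\mathfrak s_x$ by $\operatorname{Ad}_{(\dot w,\dot v)}\mathfrak s$.

This algebra is the direct sum of $\{(w\nu,v\nu)\mid\nu\in\mathfrak h\}$ and a subspace of the sum of the root spaces. So the two dimensions differ by $\dim E(w,v)$. It follows that $\dim\Lambda_0=\dim G/P_J+e$, and $\operatorname{mod}(\tau,J)\le e$.

*Lower bound.* We show that, for any $w,v\in W$,
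$$
wHU_Jv^{-1}\cap\mathcal O\ne\emptyset\ \Longrightarrow\ \operatorname{mod}(\tau,J)\ge\dim E(w,v). \tag{5.1}
$$
Let $Z$ be the closure of $Q(\dot wH,\dot vH)S$. Let $Z^\circ$ be the set of its smooth points whose double cosets have maximal dimension. This is a dense open union of double cosets, so it contains some $d\in(\dot wH,\dot vH)$.

In the right trivialization, $T_dZ$ contains $\mathfrak h\oplus\mathfrak h$ as well as $T_d(QdS)=\mathfrak q+\operatorname{Ad}_d\mathfrak s$. The vectors $(\mu,\tau\mu)$ with $\mu\in E(w,v)$ are orthogonal to $T_d(QdS)$, and no nonzero one is orthogonal to $\mathfrak h\oplus\mathfrak h$. Hence the double cosets in $Z^\circ$ have codimension at least $\dim E(w,v)$ in $Z^\circ$. The hypothesis says that $Z$, and so $Z^\circ$, meets the open set $QG_{\rm diag}$. Lemma 1.2 now gives (5.1).

If $w\in W^J$ and $v\le w$, then $wBv^{-1}$ meets $B^+B^-$ and is contained in $U^+wHU_Jv^{-1}$. So $wHU_Jv^{-1}$ meets $B^+B^-$, and it meets $\mathcal O$ by Lemma 2.3. Thus $\operatorname{mod}(\tau,J)\ge e$.

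*The finite case.* Let $e=0$ and $(w,v)\in\Omega^J_\tau$. By the density statement in Theorem 2.1(c), the hypothesis of (5.1) holds, so $E(w,v)=0$. Since $w\sum_{\gamma\in K}\gamma$ lies in $E(w,v)$, we get $K=\emptyset$. Theorem 3.2(d) completes the proof. ∎

For example, let $G=PGL_3$, $\Gamma_1=\{\alpha_1\}$ and $\tau\alpha_1=\alpha_2$. For $J=\{\alpha_1\}$ there are five $H_\tau$-leaves. For $J=\{\alpha_2\}$ there are six strata, and the open one, $X^J_{s_2s_1,1}$, is a one-parameter family of $H_\tau$-leaves.

**5.3. Theorem.** *Let $G$ be simple and $J\ne\Gamma$. If $\Gamma_1\ne\emptyset$ and $\operatorname{mod}(\tau,J)=0$, then $(G,J)$ is in the list of Theorem 0.4*(v)*. Every listed pair of rank at least $4$ admits such a triple.*

*Proof.* *Necessity.* Choose $\alpha\in\Gamma_1$ and put $\beta=\tau\alpha$. By Theorem 5.2,
$$
vw^{-1}\alpha\neq\beta\quad\text{for all }w\in W^J,\ v\le w. \tag{5.2}
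$$
The roots $\alpha,\beta$ are distinct and of equal length, which excludes $G_2$. The path joining them in the Dynkin diagram has type $A_p$ with $p\ge2$. Write its roots as $\varepsilon_i-\varepsilon_{i+1}$, with $\alpha=\varepsilon_1-\varepsilon_2$ and $\beta=\varepsilon_p-\varepsilon_{p+1}$.

Let $\omega$ be a dominant weight with stabilizer $W_J$. For a weight $\nu$, define $\nu_1,\dots,\nu_{p+1}$, with sum zero, by $\nu_i-\nu_j=\langle\nu,(\varepsilon_i-\varepsilon_j)^\vee\rangle$. Within $W\omega$ these coordinates can be permuted freely. Recall that $s_\gamma u<u$ whenever $\gamma>0$ and $\langle u\omega,\gamma^\vee\rangle<0$.

Let $\nu=w\omega$ with $w\in W^J$. If $p=2$ and $\nu_3>\nu_1,\nu_2$, then $v=s_\alpha s_\beta w<w$ violates (5.2). If $p\ge3$, $\nu_1<\nu_p$ and $\nu_2<\nu_{p+1}$, then $v=(1,p)(2,p+1)w<w$ violates it. So one of the following holds.

(A) $p=2$, and the two largest of $\nu_1,\nu_2,\nu_3$ are equal for every $\nu\in W\omega$.

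(B) $p\ge3$, and $\langle\nu,\alpha^\vee\rangle\langle\nu,\beta^\vee\rangle=0$ for every $\nu\in W\omega$.

In case (A), the cubic $\nu_1\nu_2\nu_3$ is nonpositive on $W\omega$. It is negative somewhere, because $W\omega$ spans $\mathfrak h^*$. Its average over $W$ is thus a nonzero invariant of degree $3$, so $G$ has type $A$. In type $A$, each of (A) and (B) forces all but one of the standard coordinates of $\omega$ to coincide. This gives the listed cases of type $A$.

It remains to treat (B) in the other types. In types $E$ and $F$, every invariant of degree $4$ is a multiple of the square of the quadratic form. So the average of $\langle\nu,\alpha^\vee\rangle^2\langle\nu,\beta^\vee\rangle^2$ does not vanish at $\omega$, contrary to (B).

In types $B_n$, $C_n$ and $D_n$, suppose first that $\alpha$ and $\beta$ involve disjoint pairs of standard coordinates, with $n\ge5$ in type $D$. If $\omega$ had two nonzero coordinates, we could move one into each pair and change signs to violate (B). In type $D$, a fifth coordinate corrects the parity of the sign changes. Hence $\Gamma\setminus J=\{\alpha_1\}$.

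Otherwise the type is $D_n$ and, after triality if $n=4$, we have $\{\alpha,\beta\}=\{e_{n-1}\mp e_n\}$. Then (B) says that all coordinates of $\omega$ have the same absolute value. So $\Gamma\setminus J$ is $\{\alpha_{n-1}\}$ or $\{\alpha_n\}$.

*Existence.* For a triple with $\Gamma_1=\{\alpha\}$ and $\tau\alpha=\beta$, finiteness is equivalent to (5.2). Up to diagram automorphisms there are two cases. In both, let $w\in W^J$, $v\le w$ and $\gamma=w^{-1}\alpha$. We must show that $v\gamma\ne\beta$.

First let $\Gamma\setminus J=\{\alpha_1\}$, and take $\alpha=\alpha_1$, $\beta=\alpha_3$. Put $W'=\langle s_3,\dots,s_n\rangle$. The element $w$ is determined by $we_1$, and there are three possibilities.

- If $we_1\in\{e_1,e_2\}$, then $v,w\in\{1,s_1\}$ and $v\gamma=\pm\alpha_1$.
- If $we_1\notin\{\pm e_1,\pm e_2\}$, then $w\in W's_2s_1$, $\gamma=\alpha_2$ and $v\in W'\{1,s_1,s_2,s_2s_1\}$. So $v\gamma$ has a nonzero coefficient at $\alpha_1$ or $\alpha_2$.
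- If $we_1\in\{-e_1,-e_2\}$, then $\gamma=\pm(e_1+e_2)$ and $v\in\{1,s_1\}W_J\{1,s_1\}$. The reflection $s_1$ fixes both $\gamma$ and $\alpha_3$, while $W_J$ preserves the first coordinate. So $v\gamma\ne\alpha_3$.

Next let $G$ have type $D_n$, with $\Gamma\setminus J=\{\alpha_n\}$, and take $\alpha=\alpha_{n-1}$, $\beta=\alpha_n$. As a signed permutation, $w$ is increasing on $1,\dots,n$ for the order $1,\dots,n,-n,\dots,-1$. So its values of absolute value $n-1$ and $n$ occur at adjacent positions $k-1,k$. Suppose that $v\gamma=\beta$. Then the corresponding values of $v$ occur at the same two positions.

Let $F_j\subset\mathbb C^{2n}$ be the standard $B$-stable isotropic subspace of dimension $j$. Since $\dot wF_k\subseteq F_{n-2}^\perp$, we have $gF_k\subseteq F_{n-2}^\perp$ for all $g\in\overline{BwB}$. The image of $gF_k$ in the four-dimensional space $F_{n-2}^\perp/F_{n-2}$ is isotropic. It is a plane on an open subset of $\overline{BwB}$ containing $\dot w$ and $\dot v$.

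That subset is connected, so the planes for $\dot w$ and $\dot v$ lie in the same family. Thus $vw^{-1}$ acts on the span of $e_{n-1},e_n$ with an even number of sign changes. It therefore sends $\alpha$ to $\pm\alpha$, a contradiction. ∎

## 6. Grassmannians and Schur roots

**6.1.** Let $k,m$ be coprime positive integers, $n=k+m$ and $G=PGL_n$. Take
$$
\Gamma_1=\Gamma\setminus\{\alpha_k\},\qquad \Gamma_2=J=\Gamma\setminus\{\alpha_m\},\qquad \tau\alpha_i=\alpha_{(i+m)\bmod n}.
$$
This is a generalized Cremmer–Gervais triple [7], and $G/P_J=\operatorname{Gr}(m,n)$. Let $\dot w$ be the permutation matrix of $i\mapsto i+k\pmod n$, and realize $\tau$ on $\mathfrak l_1'$ as $\operatorname{Ad}_{\dot w}^{-1}$.

Then $(w,1)\in\Omega_\tau^J$ and $\ell(w)=km$, so $X^J_{w,1}$ is the open stratum. Here $K=J$, and the $M$-orbits on $L_J$ are the pairs $(C',C'')$ of conjugacy classes in $PGL_m$ and $PGL_k$.

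For the class $C$ of a matrix $c$, let $\lambda(C)$ be the partition formed by the nonzero numbers
$$
\dim\ker(c-t)^j-\dim\ker(c-t)^{j-1},\qquad t\in\mathbb C,\ j\ge1 .
$$
Consider the quiver with a sink for each part of $\lambda(C')$, a source for each part of $\lambda(C'')$, and one arrow from every source to every sink. The parts form a dimension vector for it. A dimension vector is a *Schur root* if some representation of that dimension has only scalar endomorphisms [11].

**6.2. Proposition.** *The $H_\tau$-leaves in the open stratum of $\operatorname{Gr}(m,n)$ correspond bijectively to the pairs $(C',C'')$ for which $(\lambda(C'),\lambda(C''))$ is a Schur root.*

*Proof.* Let $L_I\subseteq L_J$ have block sizes $\lambda(C'),\lambda(C'')$. Let $z\in Z_I$ act on each block by the eigenvalue that produced it. A general element of $z(U_I\cap L_J)$ lies in $(C',C'')$, by the usual description of Richardson orbits in type $A$ through dual partitions.

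The set $\mathcal A$ is open and $M$-stable. By Theorem 3.2(b), we may replace $z$ by an element $c\in Z_I$ with distinct scalars on the blocks. All elements of $c(U_I\cap L_J)$ are then conjugate to $c$, so we must decide whether $c\in\mathcal A$.

The space $\operatorname{Ad}_{(\dot wc,1)}^{-1}\mathfrak q^\perp$ consists of the pairs $(\operatorname{Ad}_c^{-1}x+n_1,x+n_2)$ with $x\in\mathfrak l_J'$ and $n_i\in\mathfrak n_J^-$. Hence $\mathfrak a_c$ is the diagonal copy of $\mathfrak l_I\cap(\mathfrak{sl}_m\oplus\mathfrak{sl}_k)$.

A point $R$ of $U_J\cong\operatorname{Hom}(\mathbb C^k,\mathbb C^m)$ is a representation of the quiver. Its stabilizer in $\mathfrak a_c$ consists of the endomorphisms with zero trace on both $\mathbb C^m$ and $\mathbb C^k$. For a Schur root this stabilizer vanishes for some $R$, so $c\in\mathcal A$ by Theorem 3.2(a).

Conversely, let $c\in\mathcal A$. A general $R$ has zero stabilizer and minimal $\dim\operatorname{End}R$. Then $\operatorname{End}R$ has dimension at most $2$ and no nonzero nilpotent elements, so it is $\mathbb C$ or $\mathbb C\times\mathbb C$.

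In the second case $R=R_1\oplus R_2$, with both summands nonzero and no nonzero homomorphisms between them. There are no nonsplit extensions between them either, since such an extension would have a smaller endomorphism algebra than $R$. So the Euler form vanishes on $(R_1,R_2)$ and on $(R_2,R_1)$.

Subtracting these two equations gives $k_1m_2=k_2m_1$, where $k_i$ and $m_i$ are the total dimensions of $R_i$ at the sources and the sinks. This contradicts $\gcd(k,m)=1$. Therefore $\operatorname{End}R=\mathbb C$. ∎
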